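\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ques}[equation]{Question}
\newtheorem{prob}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\title{Smallest Contagious Families in High-Order Bootstrap Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \emph{high-order bootstrap percolation} on the complete $k$-uniform hypergraph, an infection spreads among the sets of $k-1$ vertices. Such a set is infected as soon as $r$ of the edges containing it also contain an infected set. An initial family is \emph{contagious} if the infection reaches every $(k-1)$-set.

Cooley and Zalla found the minimum size of a contagious family for $k=3$ and left the case $k\geq4$ open. We show that the minimum is exactly $\left\lceil\frac1r\binom{k+r-1}{k}\right\rceil$ for every $r$ and all sufficiently large $k$, and that this formula is asymptotically correct whenever $k\to\infty$, however $r$ behaves. For fixed $k$ and $r\to\infty$ we determine the minimum to within a factor of $\frac{k}{k-1}$. The lower bounds are linear algebraic. We also improve both of the known bounds on the smallest percolating set in a Hamming graph of any fixed dimension $d\geq3$.
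\end{abstract}

\section{Introduction}

Let $k\geq2$, $r\geq1$ and $n\geq k$ be integers, and let $A_0$ be a family of ``infected'' $(k-1)$-subsets of $[n]$. Call a $k$-subset of $[n]$ \emph{active} at time $t$ if it contains a member of $A_t$. The \emph{high-order bootstrap process} with threshold $r$ is given by
\[A_{t+1}:=A_t\cup\left\{J\in\binom{[n]}{k-1}: J\text{ lies in at least $r$ sets which are active at time }t\right\},\]
and $A_0$ is \emph{contagious} if every $(k-1)$-set belongs to some $A_t$. Cooley and Zalla~\cite{CZ} proposed this as a hypergraph version of the $r$-neighbour process of Chalupa, Leath and Reich~\cite{CLR}, in which a vertex of a graph $G$ is infected once $r$ of its neighbours are. For graphs, the least size $m(G,r)$ of a set which \emph{percolates}, that is, infects all of $G$, has received much attention; see, for example,~\cite{BMT,HHQ,MMT,MN}.

We write $\ell_n(k,r)$ for the least size of a contagious family. Cooley and Zalla considered processes on the $j$-sets for every $1\leq j\leq k-1$, always with $n$ large. They proved that the minimum is simply $r$ when $j\leq k-2$. In the remaining case $j=k-1$, which is the one defined above, they showed that
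\begin{equation}\label{CZbound}
\ell_n(3,r)=\left\lfloor\frac{(r+1)^2}{4}\right\rfloor\qquad\text{and}\qquad \ell_n(k,r)\leq\sum_{i=1}^r\ell_n(k-1,i)\quad\text{for }k\geq4.
\end{equation}
They noted that the recursive bound is not sharp in general, and left the following open.

\begin{prob}[Cooley and Zalla~\cite{CZ}]\label{theProb}
Determine $\ell_n(k,r)$ for $k\geq4$ and large $n$.
\end{prob}

One value of $n$ is easy to interpret. If $n=k+r-1$, then each $(k-1)$-set lies in exactly $r$ of the $k$-sets, so the process never activates a new $k$-set. Taking complements, a contagious family is then a family of $r$-sets covering all of the $(r-1)$-subsets of $[n]$. The number of sets to be covered is
\[w(k,r):=\binom{k+r-1}{k},\]
and so $\ell_{k+r-1}(k,r)\geq w(k,r)/r$. For larger $n$ new $k$-sets can be activated and this count breaks down. We know of no earlier lower bound of order $r^{k-1}$ for any $k\geq4$. Our first result is that the conclusion survives.

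\begin{thm}\label{lower}
For $k\geq2$, $r\geq1$ and $n\geq k+r-1$,
\[\ell_n(k,r)\geq\frac1r\binom{k+r-1}{k}.\]
\end{thm}

Our main result solves Problem~\ref{theProb} for each threshold and all but finitely many $k$.

\begin{thm}\label{exact}
For every $r\geq1$ there exists $k_0$ such that, if $k\geq k_0$ and $n\geq k+r$, then
\[\ell_n(k,r)=\left\lceil\frac1r\binom{k+r-1}{k}\right\rceil.\]
\end{thm}

The condition on $n$ cannot be relaxed. Indeed, if $r=3$ and $n=k+2$ is even, then a covering needs at least $n/2$ triples through every point, and hence at least $w(k,3)/3+n/6$ triples in all. When $r$ is allowed to grow with $k$, we obtain an asymptotic solution.

\begin{thm}\label{uniform}
As $k\to\infty$, uniformly over $r\geq1$ and $n\geq(k-1)(r+1)$,
\[\ell_n(k,r)=\frac{1+o(1)}{r}\binom{k+r-1}{k}.\]
\end{thm}

This leaves the regime in which $k$ is fixed and $r\to\infty$. There $w(k,r)/r\sim r^{k-1}/k!$, while \eqref{CZbound} gives an upper bound which is larger by a factor of $k/2$. This regime is closely tied to a problem about graphs. The \emph{Hamming graph} $K_q^d$ is the Cartesian product of $d$ copies of $K_q$, and we will see that
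\begin{equation}\label{compare}
\ell_n(d+1,r)\leq m\left(K_q^d,r\right)\qquad\text{for }q\geq r\text{ and }n\geq dq.
\end{equation}
The first estimates for the right side are due to Balister, Bollob\'as, Lee and Narayanan~\cite{BBLN}. The best bounds that we are aware of come from the work of Bidgoli, Miralaei, Mohammadian and Tayfeh-Rezaie~\cite{BMT,MMT}. For fixed $d\geq2$, $q\geq r+1$ and $r\to\infty$, they read
\begin{equation}\label{oldHamming}
(1-o(1))\frac{r^d}{(d+1)!}\leq m\left(K_q^d,r\right)\leq\left(1+\frac{3d-5}{2(d-1)^2}+o(1)\right)\frac{r^d}{(d+1)!},
\end{equation}
and the upper bound is sharp for $d=2$. We improve both sides of \eqref{oldHamming} for every $d\geq3$. We also show that the assumption $k\to\infty$ in Theorem~\ref{uniform} is needed.

\begin{thm}\label{fixed}
Fix $d\geq2$ and put $c_d:=\frac1d\left(1-\frac1d\right)^{d-1}>\frac{1}{ed}$. As $r\to\infty$, for $q\geq r+1$ and $n\geq d(r+1)$,
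\begin{align*}
\left(1+c_d-o(1)\right)\frac{r^d}{(d+1)!}&\leq m\left(K_q^d,r\right)\leq\left(1+\frac1d+o(1)\right)\frac{r^d}{(d+1)!},\\
\left(1+\frac{c_d}{d^2}-o(1)\right)\frac{r^d}{(d+1)!}&\leq \ell_n(d+1,r)\leq\left(1+\frac1d+o(1)\right)\frac{r^d}{(d+1)!}.
\end{align*}
\end{thm}

For $d=3$, the range of possible values of $m(K_q^3,r)/r^3$ shrinks from $[1/24,1/16]$ to $[31/648,1/18]$. We have not determined the leading constant in this regime for any $d\geq3$.

For the lower bounds we follow the active $k$-sets instead of the infected $(k-1)$-sets. We attach a vector to each $k$-set so that any $r$ of the vectors around a $(k-1)$-set span the others. This is a hypergraph form of the technique which Morrison and Noel~\cite{MN} used for the hypercube, and which rests on a lemma of Balogh, Bollob\'as, Morris and Riordan~\cite{BBMR}. As in the work of Hambardzumyan, Hatami and Qian~\cite{HHQ}, our vectors come from polynomials. For Theorem~\ref{exact}, we show that one spare vertex removes all divisibility obstructions to a perfect covering, and then we appeal to the existence of designs.

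Section~\ref{prelim} collects two simple properties of the process and the result from design theory that we need. Theorem~\ref{lower} is proved in Section~\ref{lowerSec} and is sharpened for fixed $k$ in Section~\ref{fixedSec}. The constructions of Section~\ref{upperSec} complete the proofs of Theorems~\ref{uniform} and~\ref{fixed}, and Section~\ref{exactSec} is devoted to Theorem~\ref{exact}. Some remaining questions appear in Section~\ref{concl}.

\section{Preliminaries}\label{prelim}

We start with two situations in which the infection is certain to spread everywhere. The first shows, in particular, that a family which is contagious in $[n]$ for some $n\geq k+r-1$ stays contagious when $n$ is increased.

\begin{lem}\label{finish}
Let $X\subseteq[n]$ have size $k+r-1$. If every $k$-subset of $X$ is eventually active, then $A_0$ is contagious.
\end{lem}

\begin{proof}
We show by induction on $t:=|K\setminus X|$ that every $k$-set $K$ is eventually active. Suppose that $t\geq1$, and obtain $J$ from $K$ by deleting a point outside $X$. There are at least $r$ points $x\in X\setminus J$, and each $J\cup\{x\}$ has $t-1$ points outside $X$. So $J$ is eventually infected, which activates $K$. Finally, every $(k-1)$-set lies in $n-k+1\geq r$ of the $k$-sets.
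\end{proof}

From now on, $d$ always denotes $k-1$. A \emph{transversal} of disjoint sets $V_1,\dots,V_d\subseteq[n]$ is a $d$-set with one point in each of them.

\begin{lem}\label{transversals}
If $V_1,\dots,V_d$ are disjoint subsets of $[n]$ of size at least $r$, then the family of their transversals is contagious.
\end{lem}

\begin{proof}
We use induction on the number $t$ of parts which a $d$-set $J$ misses. Suppose that $t\geq1$ and $J\cap V_i=\emptyset$. As $J$ meets fewer than $d$ parts, it has a point $y$ such that $J\setminus\{y\}$ meets the same parts as $J$. For each $x\in V_i$, the set $(J\setminus\{y\})\cup\{x\}$ misses $t-1$ parts, and so $J\cup\{x\}$ is eventually active. Since $|V_i|\geq r$, the set $J$ is eventually infected.
\end{proof}

Given a family $\mathcal V$ of $d$-sets, the process \emph{restricted to $\mathcal V$} is the one in which only members of $\mathcal V$ may be infected. Suppose that $\mathcal V$ consists of the transversals of $d$ sets of size $q$, which we identify with the vertices of $K_q^d$. A $k$-set contains at most two transversals, and two transversals lie in a common $k$-set exactly when they are neighbours. So the restricted process is the $r$-neighbour process on $K_q^d$, and \eqref{compare} follows from Lemma~\ref{transversals}.

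In Section~\ref{exactSec} we will use the following case of the existence of designs. For a hypergraph $G$ and a set $S$, let $\deg_G(S)$ be the number of edges of $G$ which contain $S$. In an $(r-1)$-uniform hypergraph, a \emph{clique} will always mean the set of all $r$ edges inside some $r$-set.

\begin{thm}[Keevash~\cite{Keevash}; Glock, K\"uhn, Lo and Osthus~\cite{GKLO}]\label{design}
For every $r\geq3$ there exist $c>0$ and $N_0$ with the following property. Let $G$ be an $(r-1)$-uniform hypergraph on $N\geq N_0$ vertices such that
\begin{itemize}
\item $\deg_G(S)\geq(1-c)N$ for every set $S$ of $r-2$ vertices, and
\item $r-|S|$ divides $\deg_G(S)$ for every set $S$ of at most $r-2$ vertices.
\end{itemize}
Then the edges of $G$ can be partitioned into cliques.
\end{thm}

\section{The General Lower Bound}\label{lowerSec}

Here we prove Theorem~\ref{lower} in a stronger form, which takes account of overlaps between the initially infected sets. We assume throughout the section that $n\geq k+r-1$.

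\begin{defn}
Let $B$ be a linearly ordered family of $(k-1)$-sets. For $J\in B$, let $b_B(J)$ be the number of $k$-sets which contain both $J$ and an earlier member of $B$.
\end{defn}

\begin{lem}\label{ordered}
If $B$ is contagious for the threshold $r$, then for every linear order on $B$,
\[\sum_{J\in B}\max\left\{r-b_B(J),0\right\}\geq w(k,r).\]
\end{lem}

Each term of the sum is at most $r$, so Theorem~\ref{lower} is an immediate consequence. We derive Lemma~\ref{ordered} from the next statement, whose proof comes afterwards.

\begin{lem}\label{vectors}
There are vectors $f_K$ in a real vector space, indexed by the $k$-subsets of $[n]$, such that
\begin{enumerate}
\item[\textup{(V1)}] for each $(k-1)$-set $J$, the space $U_J:=\operatorname{span}\{f_K:K\supset J\}$ is spanned by the vectors of any $r$ distinct $k$-sets containing $J$, and
\item[\textup{(V2)}] the span of all the vectors $f_K$ has dimension at least $w(k,r)$.
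\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{ordered}]
Let $U:=\sum_{J\in B}U_J$, and run the process from $A_0=B$. We claim that $U_J\subseteq U$ for all $J\in A_t$. If this holds at time $t$, then $f_K\in U$ for every $K$ which is active at time $t$, and so it holds at time $t+1$ by (V1). As $B$ is contagious, $U$ contains every $f_K$, and (V2) gives $\dim U\geq w(k,r)$.

Now build $U$ by adding the spaces $U_J$ in the given order. When we reach $J$, the vectors of $b_B(J)$ of the $k$-sets containing $J$ are already in the span. By (V1), the dimension grows by at most $\max\{r-b_B(J),0\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{vectors}]
Let $W$ be the space of real symmetric polynomials $P(x_1,\dots,x_k)$ of degree at most $r-1$ in each variable. Let $f_K\in W^*$ be evaluation at the elements of $K$; by symmetry, their order does not matter. For a $(k-1)$-set $J$, the function $t\mapsto P(J,t)$ is a polynomial of degree at most $r-1$. Lagrange interpolation expresses each of its values in terms of any $r$ of them, with coefficients which do not depend on $P$. This proves (V1).

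Next let $X:=[k+r-1]$. For a $k$-set $K\subseteq X$, the polynomial
\[P_K:=\prod_{i=1}^k\ \prod_{y\in X\setminus K}(x_i-y)\]
belongs to $W$. For a $k$-set $K'\subseteq X$, we have $f_{K'}(P_K)\neq0$ if and only if $K'=K$. So the $w(k,r)$ vectors $f_K$ with $K\subseteq X$ are linearly independent, which proves (V2).
\end{proof}

We claim no novelty for Lemma~\ref{vectors} itself. The space $W$ underlies the key distribution scheme of Blundo et al.~\cite{Blundo}, and Pikhurko~\cite{Pikhurko} obtained dependences of a similar kind from exterior algebra in his study of weakly saturated hypergraphs.

\section{Fixed Uniformity}\label{fixedSec}

By Lemma~\ref{ordered}, a family which nearly attains the bound of Theorem~\ref{lower} has few overlaps. On the other hand, a set which is infected early must be close to many of the initial sets, and this forces overlaps among them. The next lemma makes this quantitative for both of the problems in Theorem~\ref{fixed}.

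\begin{lem}\label{refined}
Let $n\geq k+r-1$ and $\mu\geq1$, and let $\mathcal V$ be a family of $d$-subsets of $[n]$ such that no $k$-set contains more than $\mu+1$ of them. Suppose that $A\subseteq\mathcal V$ infects all of $\mathcal V$ in the process restricted to $\mathcal V$, and that $\mathcal V\setminus A$ contains all transversals of some $d$ disjoint $r$-sets. Then, for every integer $1\leq s<r$,
\[|A|\geq\frac{w(k,r)}{r+d/2}+\frac{(r-s)\,w(k,s)}{\mu^2(s+d/2)^2}.\]
\end{lem}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{fixed}]
A set $A$ which percolates in $K_q^d$ also percolates in $K_{q+r}^d$, because a vertex with $t\geq1$ coordinates among the $r$ new values has $q\geq r$ neighbours with $t-1$ such coordinates. Thus Lemma~\ref{refined} applies with $\mathcal V=V(K_{q+r}^d)$ and $\mu=1$. Similarly, a family which is contagious in $[n]$ is contagious in $[n+dr]$ by Lemma~\ref{finish}. In this case the lemma applies with $\mathcal V=\binom{[n+dr]}{d}$ and $\mu=d$.

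Take $s:=\lfloor(1-1/d)r\rfloor$. Since $w(k,s)\sim s^{d+1}/(d+1)!$, in both cases we get
\[|A|\geq\left(1+\frac{c_d}{\mu^2}-o(1)\right)\frac{r^d}{(d+1)!}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{refined}]
Put $r':=r+d/2$ and $s':=s+d/2$. Call two $d$-sets \emph{adjacent} if their union is a $k$-set. For $B\subseteq\mathcal V$ let
\[Q(B):=\sum_S\deg_B(S)^2,\]
where $S$ ranges over the $(d-1)$-subsets of $[n]$. This is $d|B|$ plus twice the number of adjacent pairs in $B$. In any order on $B$, a set $J$ is adjacent to at most $\mu b_B(J)$ earlier sets. Therefore
\begin{equation}\label{Qbound}
Q(B)\leq2\mu\sum_{J\in B}\left(b_B(J)+d/2\right).
\end{equation}

We may assume that no proper subfamily of $A$ infects $\mathcal V$. Then $b_A(J)<r$ for all $J\in A$ in any order, since otherwise $A\setminus\{J\}$ would infect $J$. By Lemma~\ref{transversals}, $A$ is contagious. So Lemma~\ref{ordered} and \eqref{Qbound} give
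\begin{equation}\label{QA}
Q(A)\leq2\mu\left(r'|A|-w(k,r)\right).
\end{equation}

Order $\mathcal V\setminus A$ by time of infection in the restricted process, and write $b:=b_{\mathcal V\setminus A}$. Define
\[F:=\{J\in\mathcal V\setminus A:b(J)<s\},\qquad D:=\sum_{J\in F}(s-b(J)),\qquad E:=\sum_{J\in F}(b(J)+d/2).\]
By Lemma~\ref{transversals}, $\mathcal V\setminus A$ is contagious for the threshold $s$. Lemma~\ref{ordered} with this threshold gives $D\geq w(k,s)$. In particular, $F\neq\emptyset$ and $E>0$. In the inherited order we have $b_F\leq b$, so $Q(F)\leq2\mu E$ by \eqref{Qbound}.

Each $J\in F$ lies in $r$ sets of size $k$ which contain either a member of $A$ or an earlier member of $\mathcal V\setminus A$. Hence $J$ is adjacent to at least $r-b(J)$ members of $A$. Using $D+E=s'|F|$, we obtain
\[\sum_S\deg_A(S)\deg_F(S)\geq D+(r-s)|F|=\frac{r'D+(r-s)E}{s'}\geq\frac{2\sqrt{r'(r-s)DE}}{s'}.\]
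The Cauchy--Schwarz inequality and \eqref{QA} now give
\[\frac{4r'(r-s)DE}{s'^2}\leq Q(A)Q(F)\leq4\mu^2E\left(r'|A|-w(k,r)\right).\]
Dividing by $4\mu^2r'E$ and using $D\geq w(k,s)$ proves the lemma.
\end{proof}

\section{Constructions in Hamming Graphs}\label{upperSec}

In view of \eqref{compare}, the upper bounds in Theorems~\ref{uniform} and~\ref{fixed} only require small percolating sets in $K_q^d$. Let $d\geq2$ and $q\geq r+1$, and take the vertex set to be $\{0,\dots,q-1\}^d$. As in~\cite{BMT}, we infect a simplex with the help of vertices placed near its slanted face. In our construction, exactly one coordinate is swept in decreasing order.

Write $|v|$ for the coordinate sum of $v$ and $e_1,\dots,e_d$ for the unit vectors. Let $\Delta:=\{v:|v|\leq r\}$, so that
\begin{equation}\label{volume}
|\Delta|=\binom{r+d}{d}=(d+1)\frac{w(k,r)}{r}.
\end{equation}

\begin{defn}
The \emph{depth} of $v\in\Delta$ is $h(v):=r-|v|$. If $h(v)\geq1$, then we set
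\[N^+(v):=\{v+te_i:1\leq i\leq d-1,\ 1\leq t\leq h(v)\}\cup\{v+h(v)e_d\}.\]
\end{defn}

\begin{lem}\label{sweep}
Let $A\subseteq\Delta$. If $|N^+(v)\cap A|\geq v_d+1$ for every $v\in\Delta\setminus A$ of positive depth, then $A$ percolates in $K_q^d$.
\end{lem}

\begin{proof}
List the vertices of positive depth by decreasing $v_d$, breaking ties by increasing $|v|$. Such a vertex $v$ has $h(v)-1$ earlier neighbours obtained by increasing $v_d$, and $|v|-v_d$ earlier neighbours obtained by decreasing another coordinate. None of these lies in $N^+(v)$. So, if $v\notin A$ and all earlier vertices are infected, then $v$ has at least
\[(h(v)-1)+(|v|-v_d)+(v_d+1)=r\]
infected neighbours. Every remaining vertex $v$ has $|v|\geq r$ neighbours of smaller coordinate sum, so these vertices are infected in order of increasing $|v|$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{fixed}]
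Let
\[A:=\{v\in\Delta:(d-1)h(v)<v_d\}.\]
Suppose that $v\in\Delta\setminus A$ has positive depth, and let $a:=\lceil v_d/(d-1)\rceil\leq h(v)$. In each of the first $d-1$ directions, the members of $N^+(v)$ of depth $0,\dots,a-1$ belong to $A$. So does $v+h(v)e_d$. Thus $|N^+(v)\cap A|\geq(d-1)a+1\geq v_d+1$, and $A$ percolates by Lemma~\ref{sweep}.

Let $\pi(t):=\binom{t+d-1}{d-1}$ be the number of ways of writing $t\geq0$ as an ordered sum of $d$ non-negative integers. The set $A$ has $\pi(r-1-dj)$ vertices of depth $j$ if $dj<r$, and none otherwise. Since $\pi$ is increasing,
\[m\left(K_q^d,r\right)\leq\sum_{0\leq j<r/d}\pi(r-1-dj)\leq\frac1d\sum_{t=0}^{r+d-2}\pi(t)=\frac1d\binom{r+2d-2}{d}=(1+o(1))\frac{r^d}{d\cdot d!}.\]
This is the first upper bound. The second follows from \eqref{compare} with $q=r+1$.
\end{proof}

The set above consists of about $v_d/(d-1)$ complete layers for each value of $v_d$. Rounding this number up is too wasteful unless $r$ is much larger than $d^2$. For Theorem~\ref{uniform} we therefore use only a fraction of the outermost layer.

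\begin{proof}[Proof of Theorem~\ref{uniform}]
By Theorem~\ref{lower}, \eqref{compare} and \eqref{volume}, it is enough to find a percolating set in $K_{r+1}^d$ of size at most $(1+o(1))|\Delta|/d$. All estimates below are for $d\to\infty$ and are uniform in $r$.

Let $p$ be the largest prime with $p\leq d-1$. Then $p=(1-o(1))d$ by the prime number theorem. For $v\in\Delta$, write $v_d+1=\alpha(v)p+\beta(v)$ with $0\leq\beta(v)<p$, and let
\[B_1:=\{v\in\Delta:1\leq h(v)\leq\alpha(v)\}.\]
We will choose a random set $B_2$ of vertices of depth zero. Let $B_3$ consist of those $v\in\Delta\setminus B_1$ of positive depth for which fewer than $\beta(v)$ of the vertices
\begin{equation}\label{lifts}
v+h(v)e_1,\ \dots,\ v+h(v)e_p
\end{equation}
lie in $B_2$. A vertex $v\notin B_1$ of positive depth has $h(v)>\alpha(v)$, so $N^+(v)$ contains at least $p\alpha(v)$ vertices of $B_1$. Hence $B_1\cup B_2\cup B_3$ percolates by Lemma~\ref{sweep}.

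Let $\nu_x$ be the number of vertices of depth zero with last coordinate $x$. At any other depth there are at most $\nu_x$ vertices with last coordinate $x$. Partitioning $\Delta$ into lines in direction $d$ shows that $\sum_x(x+1)\nu_x=|\Delta|$. Consequently,
\begin{equation}\label{mainTerm}
|B_1|+\sum_{h(v)=0}\frac{\beta(v)}{p}\leq\sum_x\frac{x+1}{p}\,\nu_x=\frac{|\Delta|}{p}.
\end{equation}

\begin{case}
$r\leq d^{7/4}$.
\end{case}

Choose $\xi\in\mathbb Z_p$ uniformly at random. Put a vertex $v$ of depth zero in $B_2$ if $\xi+\sum_{i=1}^piv_i$ is congruent to one of $0,\dots,\beta(v)-1$ modulo $p$. This has probability $\beta(v)/p$. If $1\leq h(v)<p$, then the vertices \eqref{lifts} produce every residue once. They have the same last coordinate as $v$, so exactly $\beta(v)$ of them lie in $B_2$. Thus every vertex of $B_3$ has depth at least $p$. There are no such vertices if $r<p$, and otherwise
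\[|B_3|\leq\binom{r-p+d}{d}\leq\left(\frac{r}{r+d}\right)^p|\Delta|\leq e^{-pd/(r+d)}|\Delta|=o(|\Delta|/d).\]

\begin{case}
$r>d^{7/4}$.
\end{case}

Let $\eta:=d^{-1/3}$. Put each vertex $v$ of depth zero in $B_2$ independently with probability $\min\{1,\beta(v)/p+\eta\}$. There are $\frac{d}{r+d}|\Delta|$ vertices of depth zero, so the term $\eta$ adds at most $d^{-13/12}|\Delta|$ to the expected size of $B_2$. By Hoeffding's inequality, each vertex lies in $B_3$ with probability at most $e^{-2\eta^2p}=o(1/d)$.

\medskip

In either case, \eqref{mainTerm} shows that the expected size of $B_1\cup B_2\cup B_3$ is at most $(1+o(1))|\Delta|/d$. Some outcome is therefore a percolating set of the required size.
\end{proof}

\section{Fixed Threshold}\label{exactSec}

We now turn to Theorem~\ref{exact}. Let $N:=k+r-1$, $X:=[N]$ and $z:=N+1$; the point $z$ is available because $n\geq k+r$. Put $u:=r-1$. In this section an \emph{edge} is a $u$-subset of $X$, so there are $w(k,r)$ edges. We call an edge $e$ \emph{active} if the $k$-set $X\setminus e$ is active. By Lemma~\ref{finish}, our task is to activate every edge.

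Infecting $X\setminus B$ for an $r$-set $B\subseteq X$ activates the $r$ edges inside $B$. This already settles $r=1$, where there is only one edge, and $r=2$, where $X$ can be covered by $\lceil N/2\rceil$ pairs. So fix $r\geq3$. The point $z$ offers a second and more flexible way of activating $r$ edges with one infected set.

\begin{defn}
A \emph{tile} is a pair $(C,T)$, where $C\subseteq X$ has size $r+1$ and $T$ is a tree with vertex set $C$. The \emph{edges} of the tile are the $r$ sets $C\setminus\{x,y\}$ with $x$ and $y$ adjacent in $T$. Its \emph{shadow} is the set of all edges contained in $C$.
\end{defn}

\begin{lem}\label{tile}
Let $(C,T)$ be a tile, and suppose that $(X\setminus C)\cup\{z\}$ is infected. If every edge in the shadow which is not an edge of the tile is active, then the edges of the tile eventually become active.
\end{lem}

\begin{proof}
The pairs $xy$ for which $C\setminus\{x,y\}$ is inactive form a subforest of $T$. Suppose that there is such a pair, and let $x$ have degree one in this forest. Consider the $(k-1)$-set $J:=(X\setminus C)\cup\{x\}$. The set $J\cup\{z\}$ is active. So are all but one of the $r$ sets
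\[J\cup\{y\}=X\setminus(C\setminus\{x,y\}),\qquad y\in C\setminus\{x\}.\]
Hence $J$ becomes infected, which activates the last of these sets. We repeat this until no inactive pair is left.
\end{proof}

For a family $\mathcal T$ of tiles, let $E(\mathcal T)$ be the union of their edge sets, and let the \emph{shadow} of $\mathcal T$ be the union of their shadows. We call $\mathcal T$ \emph{admissible} if it can be ordered so that no edge of a tile lies in the shadow of an earlier tile. In that case $|E(\mathcal T)|=r|\mathcal T|$. Theorem~\ref{exact} reduces to the following decomposition result.

\begin{lem}\label{decomp}
If $N$ is sufficiently large, then the set of all edges can be partitioned into
\begin{itemize}
\item a collection of cliques,
\item a set $R$ of at most $r-1$ edges, all contained in one $r$-set, and
\item the set $E(\mathcal T)$ for an admissible family of tiles $\mathcal T$.
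\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{exact}]
Take the partition given by Lemma~\ref{decomp}. Infect $X\setminus B$ for the vertex set $B$ of each clique and, if $R\neq\emptyset$, for one $r$-set $B$ containing the edges of $R$. Also infect $(X\setminus C)\cup\{z\}$ for each $(C,T)\in\mathcal T$. This uses $\lceil w(k,r)/r\rceil$ sets. Every edge outside $E(\mathcal T)$ is active from the start. Applying Lemma~\ref{tile} to the tiles in their admissible order activates the other edges. So our family is contagious by Lemma~\ref{finish}, and by Theorem~\ref{lower} no smaller family is.
\end{proof}

To prove Lemma~\ref{decomp}, we use tiles to repair the divisibility conditions in Theorem~\ref{design}. We regard a set of edges as a formal sum, and extend $\deg$ linearly to integer combinations of edges. Write $G\equiv H$ if $r-|S|$ divides $\deg_G(S)-\deg_H(S)$ for every set $S$ of size at most $u-1$. Every clique is equivalent to $0$. The structures in the next lemma have the same purpose as the shifters of~\cite{GKLO}.

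\begin{lem}\label{absorber}
There exists $M=M(r)$ with the following property. Let $g_1,\dots,g_r$ be distinct edges, and let $Z\subseteq X$ be a set of $M$ points which lie in none of them. Then there is an admissible family of tiles $\mathcal T$ such that
\begin{enumerate}
\item[\textup{(T1)}] $E(\mathcal T)\equiv g_1+\dots+g_r$, and
\item[\textup{(T2)}] every edge in the shadow of $\mathcal T$ is contained in $g_a\cup Z$ for some $a\in[r]$.
\end{enumerate}
\end{lem}

\begin{proof}
We first describe a family whose edges are equivalent to $0$. For each prime $p\leq r$, evaluate the polynomials of degree less than $u$ over the field of order $p^r$ at $r+1$ distinct points of that field. The product of the resulting Reed--Solomon codes is a set of words of length $r+1$ over an alphabet of size $\lambda:=\prod_{p\leq r}p^r$. In it, any $u$ coordinates take each $u$-tuple of values exactly once. Note that $r!$ divides $\lambda$.

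Regard each word as a subset of $[r+1]\times[\lambda]$ with one point in each part $\{i\}\times[\lambda]$. Turn it into a tile using the path which visits the parts in the order $1,2,\dots,r+1$. Two words share at most $u-1$ points, so these tiles have disjoint shadows. A set $S$ of at most $u-1$ points lies in either $0$ or $\lambda^{u-|S|}$ words, and it lies in the same number of edges of each of the corresponding tiles. So the edge set of this family is equivalent to $0$.

Choose one word $C=\{c_1,\dots,c_{r+1}\}$, where $c_i$ is in part $i$, and alter its tree by replacing the pair $c_1c_2$ with $c_1c_3$. This removes the edge $e:=C\setminus\{c_1,c_2\}$ and adds the edge $e':=C\setminus\{c_1,c_3\}$. We call the new family a \emph{switch} from $e$ to $e'$. Its tiles have disjoint shadows, its edge set is equivalent to $e'-e$, and $e$ is not one of its edges. By relabelling the points, we get a switch between any two edges which share $u-1$ points, and we may choose its other points freely.

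Now take an $r$-set $B\subseteq Z$, and let $f_1,\dots,f_r$ be the edges inside it. For each $a\in[r]$, form a sequence $v_1,\dots,v_{3u}$ by listing the points of $f_a$, then $u$ unused points of $Z$, and then the points of $g_a$. Let $e_i:=\{v_{i+1},\dots,v_{i+u}\}$ for $0\leq i\leq2u$. For $1\leq i\leq2u$, take a switch from $e_{i-1}$ to $e_i$ whose other points are unused points of $Z$. We call these $2u$ switches the $a$th \emph{chain}. Let $\mathcal T$ consist of the tiles of all $r$ chains, and let $M$ be the number of points of $Z$ that were needed. Property (T2) is clear from the construction.

Let us check that $\mathcal T$ is admissible. A switch in the $a$th chain meets $B\cup g_1\cup\dots\cup g_r$ in a subset of $f_a$ or in a subset of $g_a$. The edges $f_1,\dots,f_r,g_1,\dots,g_r$ are distinct, so different chains have disjoint shadows. Within a chain, two switches share fewer than $u$ points unless they are consecutive. The $i$th and $(i+1)$th switches share exactly the points of $e_i$, and $e_i$ is not an edge of the latter. So we obtain an admissible order by listing the switches of each chain by increasing $i$.

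Finally, summing over the switches gives $E(\mathcal T)\equiv\sum_a(g_a-f_a)$. As $f_1,\dots,f_r$ form a clique, (T1) holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{decomp}]
Implicit constants in this proof depend only on $r$. Following Graham and Sloane~\cite{GS}, consider the $r$-subsets of $X$ whose sum is divisible by $N$. Their cliques are pairwise disjoint. For a $(u-1)$-set $S$, the edge $S\cup\{x\}$ is missed by these cliques only if $N$ divides $x+y+\sum_{s\in S}s$ for some $y\in S\cup\{x\}$. This happens for at most $(u-1)+2=r$ values of $x$.

Discard one of the cliques, and let $L$ be the set of edges missed by the others. Then $\binom Xu\equiv L$, and every $(u-1)$-set lies in at most $r+2$ edges of $L$. Hence
\begin{equation}\label{sparse}
\deg_L(S)=O\left(N^{u-1-|S|}\right)\qquad\text{for }|S|\leq u-1.
\end{equation}
Choose a subset $R$ of the discarded clique such that $|R|\leq r-1$ and $r$ divides $|L\setminus R|$. Split $L\setminus R$ into groups of $r$ edges.

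We apply Lemma~\ref{absorber} to the groups one after another. At each step, let $H$ be the union of $L$ and the shadows of the families constructed so far. For $0\leq i\leq u$ put
\[\theta_i:=N^{(u-i)(1-1/r)}=N^{u-1-i+(i+1)/r},\]
and call a set $S$ of at most $u$ points \emph{heavy} if $\deg_H(S)\geq\theta_{|S|}$. Since $\theta_u=1$, the heavy $u$-sets are exactly the edges of $H$. For the current group $g_1,\dots,g_r$, we will choose $Z$ so that
\begin{equation}\label{light}
\text{no heavy subset of $g_1\cup\dots\cup g_r\cup Z$ meets $Z$.}
\end{equation}

Suppose that this has been done at all previous steps, and let $|S|\leq u-1$. By (T2), a step increases $\deg_H(S)$ by $O(1)$. By (T2) and \eqref{light}, it does so only if $S$ was not heavy beforehand, or if $S$ is contained in an edge of the group being treated. The second possibility occurs at most $\deg_L(S)$ times. So, by \eqref{sparse}, for large $N$ we have
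\begin{equation}\label{bounded}
\deg_H(S)\leq\theta_{|S|}+O\left(1+\deg_L(S)\right)\leq2\theta_{|S|}.
\end{equation}
It follows that the number of points $x\notin S$ for which $S\cup\{x\}$ is heavy is at most
\[\frac{u\deg_H(S)}{\theta_{|S|+1}}\leq2uN^{1-1/r}.\]
We choose the $M$ points of $Z$ one at a time. At each choice there are $O(1)$ sets $S$ formed from the points of the group and the points already chosen, so only $O(N^{1-1/r})$ points are ruled out. Thus \eqref{light} can be achieved at every step, and \eqref{bounded} still holds after the last one.

Let $\mathcal T$ be the union of the families that we have constructed. By (T2) and \eqref{light}, each edge in the shadow of one of these families either belongs to its own group, or lies outside $L$ and outside all earlier shadows. So the shadows of the families are disjoint from each other and from $R$. Therefore $\mathcal T$ is admissible, and $E(\mathcal T)\equiv L-R$ by (T1).

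Let $G$ consist of the edges outside $R\cup E(\mathcal T)$. Then $G\equiv\binom Xu-L\equiv0$. Moreover, $R\cup E(\mathcal T)\subseteq H$, so \eqref{bounded} shows that every $(u-1)$-set lies in $N-O(N^{1-1/r})$ edges of $G$. By Theorem~\ref{design}, the edges of $G$ can be partitioned into cliques.
\end{proof}

\section{Concluding Remarks}\label{concl}

For large $n$, we have found $\ell_n(k,r)$ exactly when $k$ is large in terms of $r$, and asymptotically whenever $k\to\infty$. The gap in Theorem~\ref{fixed} remains. Both of its upper bounds are sharp for $d=2$, by~\cite{BMT} and \eqref{CZbound}, and we have not been able to improve either of them for any larger $d$.

\begin{ques}
Let $d\geq3$ be fixed, and let $q$ and $n$ be large in terms of $r$. Are $m(K_q^d,r)$ and $\ell_n(d+1,r)$ both equal to
\[(1+o(1))\frac{r^d}{d\cdot d!}\]
as $r\to\infty$?
\end{ques}

The same expression appears in a classical problem. The number $\ell_{d+r}(d+1,r)$ is a Tur\'an number: it is the least size of a family of $d$-subsets of $[d+r]$ with a member inside every $(d+1)$-set. De Caen~\cite{deCaen} proved that it is at least $(1-o(1))r^d/(d\cdot d!)$. A positive answer would thus extend his bound to all $n$, in the way that Theorem~\ref{lower} extends the counting bound.

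Our proof of Theorem~\ref{exact} relies on Theorem~\ref{design}, and so it gives a very large value of $k_0$. On the other hand, Theorem~\ref{fixed} shows that $k_0$ must tend to infinity with $r$.

\begin{prob}
Find the order of growth of the least $k_0=k_0(r)$ for which Theorem~\ref{exact} holds.
\end{prob}

\end{document}
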